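# Goodness-of-Fit Testing for Hölder Densities: The Exact Local Minimax Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $n$ iid points with density $p$ on $\mathbb R^d$ or on the unit cube. We test $p=p_0$ against the alternative that $p-p_0$ is $(\alpha,L)$-Hölder and $\|p-p_0\|_t\ge\rho$. Earlier work gives the smallest detectable $\rho$ up to unspecified factors. We find the limit of the minimax error probability itself, for all $\alpha>0$, $d\ge1$ and $t\in[1,\infty)$. The null is any fixed, bounded, almost everywhere continuous density for which an explicit functional $\|p_0\|_r$ is finite, and this finiteness is necessary. The limit is that of a Gaussian shift problem. The shift is explicit in $n,\rho,L$ and $p_0$, with one factor $A(\alpha,d,t)$ that we identify as the value of an extremal problem. There are three regimes, separated at $t=2+d/(2\alpha)$, and we construct asymptotically minimax tests and least favourable priors in each.

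## 1 Introduction

This paper is about the best power that a goodness-of-fit test can guarantee against smooth alternatives. Let $X_1,\dots,X_n$ be iid with density $p$ on $\Omega$, where $\Omega=\mathbb R^d$ or $\Omega=[0,1]^d$. For a known density $p_0$, consider
$$H_0:\ p=p_0\qquad\text{vs}\qquad H_1(\rho):\ p-p_0\text{ is }(\alpha,L)\text{-Hölder and }\|p-p_0\|_t\ge\rho. \tag{1}$$

For the uniform null and $t\le2$, the separation rate $n^{-2\alpha/(4\alpha+d)}$ is due to Ingster [7]. Balakrishnan and Wasserman [2] showed, for $t=1$ and $\alpha\le1$, that the rate depends strongly on $p_0$. Chhor and Carpentier [3] studied these local rates for $t\in[1,2]$ and all $\alpha$, under an extra condition on the densities when $\alpha>1$. Kim [11] recently determined how the rate depends on the two error levels, for the uniform null, $t=1$ and $\alpha\le1$. All of these results hold up to constant factors. They do not say what power is achievable at a given $\rho$, or whether a rate-optimal test wastes most of the sample.

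Exact answers are known when the geometry is special. Ermakov [5, 6] treated ellipsoids with $L_2$ separation; see also [10]. Ingster and Suslina [8, 9] treated $\ell_q$-ellipsoids and Besov bodies in sequence space, and Kipnis [12] treated discrete uniformity. There, both the class and the distance are expressed coordinate by coordinate. Lepski and Tsybakov [14] and Dümbgen and Spokoiny [4] treated Hölder classes in the supremum norm, where the hardest alternative is a single bump. Problem (1) has neither structure, and passing to wavelet coefficients loses the constants. To our knowledge, its exact asymptotics were not known for any finite $t$, even for Lipschitz perturbations of the uniform density on $[0,1]$.

Our contributions are the following.

1. **The exact risk.** We find the limiting minimax error for all $\alpha$, $d$ and $t<\infty$. For $t=1$, which is total variation, the smallest type II error of a level $\eta$ test is
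$$\Phi\Big(z_\eta-A(\alpha,d,1)\,\frac{n\,\rho^{2+d/(2\alpha)}}{L^{d/(2\alpha)}\,\|p_0\|_{2\alpha/(3\alpha+d)}}\Big)+o(1). \tag{2}$$

2. **Optimal tests and priors.** Let $t^*=2+d/(2\alpha)$. Below $t^*$, the hardest perturbations are locally stationary random fields whose covariance has nearly minimal $L_2$ norm. At $t^*$, they are bumps spread over many scales, and the optimal statistic is a Riesz energy. Above $t^*$, they are rare bumps at one scale.

3. **No smoothness of the null.** We do not need the extra condition of [3]. The null may jump, vanish, or have unbounded support. For $t<t^*$, the classical rate holds if and only if $\|p_0\|_r<\infty$, where $r$ is given in Section 3.

Section 2 sets up the problem and Section 3 states the theorem. Sections 4 to 6 describe the tests and priors in the three regimes, and Section 7 discusses them. Proofs are in the appendices.

## 2 Problem Statement

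### 2.1 The class of densities

Let $m=\lceil\alpha\rceil-1$, and let $P_xf$ be the Taylor polynomial of degree $m$ of $f$ at $x$. When $V$ is a cube or $\mathbb R^d$, let $H_V(L)$ be the set of $m$ times differentiable $f:V\to\mathbb R$ with
$$|f(y)-P_xf(y)|\le L\|x-y\|^\alpha\qquad\text{for all }x,y\in V.$$
Here $\|\cdot\|$ is the Euclidean norm. We write $H(L)=H_{\mathbb R^d}(L)$, and $H_c$ for the nonzero compactly supported elements of $H(1)$.

The null $p_0$ is a fixed density that is **bounded and continuous almost everywhere**. The alternative $H_1(\rho)$ consists of the densities $p=p_0+f$ with $f\in H_\Omega(L)$ and $\|f\|_t\ge\rho$. Section 7.1 covers the variant in which $p$ itself is Hölder.

### 2.2 Minimax testing framework

Tests may be randomized. For $\eta\in(0,1)$, the minimax type II error and the minimax risk are
$$\beta_n(\eta,\rho)=\inf_{\psi:\ \mathbb P_{p_0}(\psi=1)\le\eta}\ \sup_{p\in H_1(\rho)}\mathbb P_p(\psi=0),\qquad R_n^*(\rho)=\inf_{\eta}\{\eta+\beta_n(\eta,\rho)\}.$$
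A supremum over the empty set is $0$. The minimax separation radius is $\rho_n^*(\eta)=\inf\{\rho:R_n^*(\rho)\le\eta\}$.

### 2.3 Notation

$\Phi$ is the standard normal distribution function and $z_\eta=\Phi^{-1}(1-\eta)$. We write $\|p_0\|_r=(\int p_0^r)^{1/r}$ for every $r>0$, $|V|$ for Lebesgue measure, and $\langle\cdot,\cdot\rangle$ for the $L_2$ inner product. $S_d$ is the area of the unit sphere, with $S_1=2$.

The letter $\kappa$ denotes constants depending only on $\alpha,d,t$. The constants $C,c$, and those in $\lesssim$ and $\asymp$, may also depend on other fixed parameters. They never depend on $n$ or on the alternative.

## 3 Results

### 3.1 Three extremal problems

Put $t^*=2+d/(2\alpha)$ and $D=(4-t)\alpha+d$, and let
$$r=\frac{2\alpha t}{D}\ \ \text{ if }t\le t^*,\qquad r=\frac{2\alpha t+d}{2\alpha+d}\ \ \text{ if }t\ge t^*.$$
Both formulas give $r=2$ at $t^*$. We define $A=A(\alpha,d,t)$ as follows.

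**Dense regime, $t<t^*$.** Let $Z$ range over the uniformly bounded stationary random fields on $\mathbb R^d$ with paths in $H(1)$ and $\mathbb E|Z(0)|^t>0$. With $K_Z(z)=\mathbb E\,Z(0)Z(z)$,
$$A=\inf_Z\ \frac{\big(\frac12\int K_Z^2\big)^{1/2}}{\big(\mathbb E|Z(0)|^t\big)^{t^*/t}}. \tag{3}$$

**Critical regime, $t=t^*$.** With $\mathcal R(g)=\iint g(x)g(y)\|x-y\|^{-d/2}\,dx\,dy$,
$$A=\sqrt{\frac{(4\alpha+d)(2\alpha+d)}{2d\,S_d}}\ \inf_{g\in H_c}\frac{\mathcal R(g)}{\|g\|_t^t}. \tag{4}$$

**Sparse regime, $t>t^*$.** Let $\nu$ range over the nonzero, finitely supported positive measures on $H_c$. Then
$$A=\inf_\nu\frac{\mathcal E(\nu)^{1/2}}{\int\|g\|_t^t\,\nu(dg)},\qquad \mathcal E(\nu)=\iiint\big(\cosh\langle g,g'(\cdot-z)\rangle-1\big)\,dz\,\nu(dg)\,\nu(dg'). \tag{5}$$

The ratios in (3) and (4) are invariant under $g\mapsto s^\alpha g(\cdot/s)$, a map which preserves $H(1)$.

### 3.2 Main theorem

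Define
$$U_n(\rho)=\begin{cases}
A\,n\rho^{t^*}L^{-d/(2\alpha)}\,\|p_0\|_r^{-1}, & t<t^*,\\[2pt]
A\,n\rho^{t^*}L^{-d/(2\alpha)}\,\|p_0\|_2^{-1}(\log n)^{-1/2}, & t=t^*,\\[2pt]
A\,(\rho/L)^t\,\big(nL^2/\|p_0\|_r\big)^{r/2}, & t>t^*.
\end{cases} \tag{6}$$

**Theorem 1.** *Let $\alpha,L>0$, $d\ge1$, $t\in[1,\infty)$ and $\eta\in(0,1)$. Then $0<A<\infty$, and the following hold as $n\to\infty$.*

*(i) If $\|p_0\|_r<\infty$, then*
$$\sup_{\rho>0}\big|\beta_n(\eta,\rho)-\Phi\big(z_\eta-U_n(\rho)\big)\big|\to0.$$

*(ii) If $\|p_0\|_r=\infty$, which forces $r<1$ and $t<t^*$, then $\beta_n(\eta,c\,n^{-2\alpha/(4\alpha+d)})\to1-\eta$ for every $c>0$.*

**Corollary 1.** *If $\|p_0\|_r<\infty$, then $R_n^*(\rho)=2\Phi(-U_n(\rho)/2)+o(1)$ uniformly in $\rho$, and $U_n(\rho_n^*(\eta))\to2z_{\eta/2}$. In particular, for $t<t^*$,*
$$\rho_n^*(\eta)\sim\Big(\frac{2z_{\eta/2}\,L^{d/(2\alpha)}\,\|p_0\|_r}{A\,n}\Big)^{2\alpha/(4\alpha+d)}.$$

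### 3.3 Partitioning the domain

From here on, except in Section 7 and Appendix E, we observe a Poisson process of intensity $np$. Appendix E returns to iid data. Set
$$h_-=n^{-2/(4\alpha+d)},\qquad h_+=n^{-1/(2\alpha+d)},\qquad \ell_n=\log\frac{h_+}{h_-}=\frac{d\log n}{(4\alpha+d)(2\alpha+d)}.$$
Each regime has a reference rate $\bar\rho_n$ and a window $W$ of amplitudes, which may involve a large constant $\Gamma$.

| | $t<t^*$ | $t=t^*$ | $t>t^*$ |
|---|---|---|---|
| $\bar\rho_n^{\,t}$ | $h_-^{\alpha t}$ | $\sqrt{\log n}/n$ | $h_+^{\alpha t+d/2}$ |
| $W$ | $[0,\Gamma h_-^\alpha]$ | $[0,h_+^\alpha/\log n]$ | $[h_+^\alpha/\Gamma,\ \Gamma h_+^\alpha]$ |

We fix $c_0>0$ and take $\rho=c_0\bar\rho_n$. Then $U=U_n(\rho)$ does not depend on $n$.

The first step removes, at an arbitrarily small cost in level, all alternatives that put a noticeable part of their norm in the tails of $p_0$ or outside $W$.

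**Proposition 1 (Localization).** *Let $\|p_0\|_r<\infty$ and $\varepsilon_1>0$. There are $\Gamma,C_0,\varepsilon_0>0$ with the following property. Let $E$ be a finite union of dyadic cubes with $\int_{\Omega\setminus E}(p_0+p_0^r)\le\varepsilon_0$. For large $n$, there is a test of level $\varepsilon_1$ that has power at least $1-\varepsilon_1$ against each density $p_0+f$ with $f\in H_\Omega(L)$, unless*
$$\|f\|_t\le C_0\bar\rho_n\quad\text{and}\quad\int|f(x)|^t\,\mathbf 1\{x\notin E\text{ or }|f(x)|\notin W\}\,dx\le\varepsilon_1\bar\rho_n^{\,t}. \tag{7}$$

We call $f$ *localized* if (7) holds. Now fix a small $\varepsilon>0$.

**Cut-off.** Take $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$ and $|\{\chi=1\}|\ge1-\varepsilon^2$. Write $\chi_Q$ for its rescaled copy on a cube $Q$, and $\chi_R$ for its copy on $[0,R]^d$. Lemma 2 gives $\delta>0$ with the following property. If $Q$ runs over a grid of side $b$, and $f_Q\in H_Q(L)$ satisfy $|f_Q|\le\delta Lb^\alpha$, then $\sum_Q\chi_Qf_Q\in H((1+\varepsilon)L)$.

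**Cells.** Consider the dyadic cubes $V$ of side $2^{-j}$ in $\Omega\cap[-j,j]^d$ with $0<\sup_Vp_0\le(1+\varepsilon)\inf_Vp_0$. Almost every point of $\{p_0>0\}$ lies in such a cube for all large $j$. We fix a large $j$ and call these cubes $V_1,\dots,V_N$.

- For upper bounds, put $u_i=\sup_{V_i}p_0$. Choose $E$ as in Proposition 1, with closure contained in the union of the interiors of the $V_i$. Add to the data an independent Poisson process of intensity $n(u_i-p_0)$ on $V_i$. The intensity there becomes $n(u_i+f)$.
- For lower bounds, shrink the $V_i$ slightly to disjoint closed cubes, and put $u_i=\inf_{V_i}p_0$.

In both cases $\mathcal I=\sum_i|V_i|u_i^r$ is at most $(1+\varepsilon)^r\int p_0^r$. It can be made arbitrarily close to $\int p_0^r$, or arbitrarily large if this integral is infinite.

**Blocks.** On each $V_i$ we lay a grid of side $b_i\to0$. Its cubes contained in $V_i$ are the *blocks*, and $x_Q$ denotes the lower corner of a block $Q$. For upper bounds, the grid is shifted uniformly at random. A block $Q\subset V_i$ is *good* for $f$ if
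$$\sup_Q|f|\le\delta Lb_i^\alpha\qquad\text{and}\qquad\sup|\chi_Qf|\ge\min W.$$

**Lemma 1.** *Let $\varepsilon_1\le\varepsilon$ be small enough in terms of $\varepsilon,\delta,c_0$. Suppose that $\delta Lb_i^\alpha>2\max W$ for all $i$. If $n$ is large, $f$ is localized and $\|f\|_t\ge\rho$, then with probability at least $1-\varepsilon$ over the shifts,*
$$\sum_{Q\text{ good}}\|\chi_Qf\|_t^t\ge(1-2\varepsilon)\rho^t. \tag{8}$$

The parameters are chosen in the order $\varepsilon,\chi,\delta,\varepsilon_1,\Gamma,\varepsilon_0,(V_i),E$, and then the blocks. In each regime we give a statistic $T$ and a prior with the following properties. Here $\sigma^2$ is the null variance of $T$ given the grids.

**(UB)** Along every sequence of grids, $T/\sigma\to\mathcal N(0,1)$ under $H_0$. Along every sequence of grids and localized $f$ satisfying (8), and for all $z$,
$$\limsup\mathbb P_{p_0+f}(T\le z\sigma)\le\Phi\big(z-(1-\kappa\varepsilon)U\big).$$

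**(LB)** $\liminf\beta_n(\eta,(1-\kappa\varepsilon)\rho)\ge\Phi(z_\eta-U')$, where $U'$ is given by (6) with $A+\varepsilon$ in place of $A$ and $\mathcal I^{1/r}$ in place of $\|p_0\|_r$.

The upper bounds assume $\|p_0\|_r<\infty$ and $A>0$. The lower bounds assume neither.

## 4 Dense regime

### 4.1 Dense upper bound

Choose bandwidths $h_i\asymp h_-$ by
$$(Lh_i^\alpha)^t=\rho^t\,u_i^r/\mathcal I.$$
Let $b_i=Rh_i$, with $R$ a constant large enough for Lemma 1. The possible shapes of $f$ on a good block form the set
$$\mathcal B_R=\big\{\chi_R\,g:\ g\in H_{[0,R]^d}(1),\ |g|\le\delta R^\alpha\big\}.$$

Let $\mu$ be the null intensity, and let $I_k^\mu$ be the $k$-fold integral against the compensated process (Appendix A). Given a finitely supported measure $\nu$ on $\mathcal B_R$, an integer $J$ and a block $Q\subset V_i$, put
$$T_Q=\sum_{j=1}^J\frac1{(2j)!}\int I_{2j}^\mu\big(\phi_{Q,g}^{\otimes2j}\big)\,\nu(dg),\qquad \phi_{Q,g}(x)=\frac{Lh_i^\alpha}{u_i}\,(\chi_Rg)\Big(\frac{x-x_Q}{h_i}\Big). \tag{9}$$
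We also write $c_J(x)=\sum_{j=1}^Jx^{2j}/(2j)!$.

In the dense regime we take $J=1$ and $T=\sum_QT_Q$. This is a degenerate $U$-statistic of order two.

**Proposition 2.** *Let $t<t^*$, $q=t^*/t$ and $A_\varepsilon=A(1+\varepsilon)^{2-t^*}$. There is a measure $\nu$ with $\iint c_1(\langle g,g'\rangle)\,d\nu\,d\nu=1$ and*
$$\int c_1(\langle g,g'\rangle)\,\nu(dg')\ge A_\varepsilon R^{d/2}\big(qR^{-d}\|g\|_t^t-q+1-\varepsilon\big)\quad\text{for all }g\in\mathcal B_R. \tag{10}$$
*With this $\nu$, the statistic $T$ satisfies (UB).*

### 4.2 Dense lower bound

By scale invariance, there is a field $Z$ as in (3) with $\mathbb E|Z(0)|^t=1$ and $\frac12\int K_Z^2\le(A+\varepsilon)^2$. Multiply it by an independent random sign. Take $h_i$ as above and $b_i=Rh_i$, where $R$ is so large that $|Z|\le\delta R^\alpha$. With iid copies $Z_Q$ of $Z$, the prior perturbation is $F=\sum_QF_Q$, where
$$F_Q(x)=\frac{Lh_i^\alpha}{1+\varepsilon}\,(\chi_RZ_Q)\Big(\frac{x-x_Q}{h_i}\Big).$$

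**Proposition 3.** *For $t<t^*$, this prior yields (LB).*

## 5 Critical regime

### 5.1 Critical upper bound

Here the statistic is explicit. Let $\varphi_n$ be a fixed smooth symmetric density on the unit ball, rescaled to radius $h_-$. Take $b_i=h_+$, and set
$$k_n=\|\cdot\|^{-d/2}*\varphi_n*\varphi_n,\qquad G(x,y)=\sum_Q\chi_Q(x)\chi_Q(y)\,k_n(x-y),\qquad T=I_2^\mu(G).$$

**Proposition 4.** *For $t=t^*$, the statistic $T$ satisfies (UB).*

### 5.2 Critical lower bound

Take $g\in H_c$ at which the expression in (4) is at most $A+\varepsilon$. After rescaling, $g$ is supported in the unit ball, and hence $|g|\le1$. Let $b_i=h_+/\log n$ and $s_+=h_+/\log^2n$.

In a block $Q\subset V_i$, draw a Poisson process of triples $(z,s,O)$ with intensity
$$\theta u_i^2\,s^{-\alpha t-d}\,dz\,\frac{ds}s\,dO,\qquad\theta=\frac{\rho^t}{L^t\|g\|_t^t\,\mathcal I\,\ell_n}.$$
Here $z$ ranges over the concentric cube of volume $(1-\varepsilon)|Q|$, $s\in[h_-,s_+]$, and $dO$ is the Haar probability on the orthogonal group.

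Delete a triple if another triple has $s'\ge s$ and $\|z-z'\|\le(K_0+2)s'$, where $K_0$ is the constant of Lemma 2. Let $F_Q$ be the sum of the bumps $\pm Ls^\alpha g(O(\cdot-z)/s)$ over the remaining triples, with independent random signs.

**Proposition 5.** *For $t=t^*$, this prior yields (LB).*

## 6 Sparse regime

### 6.1 Sparse upper bound

Put
$$h_i=\Big(\frac{u_i}{nL^2}\Big)^{1/(2\alpha+d)},\qquad w_i=(Lh_i^\alpha)^th_i^d,\qquad Y=\sum_i|V_i|\,w_i^2h_i^{-d}=L^{2t}(nL^2)^{-r}\,\mathcal I.$$
Let $b_i=Rh_i$, with $R$ large enough for Lemma 1. With $T_Q$ as in (9), set $T=\sum_iw_i\sum_{Q\subset V_i}T_Q$.

**Proposition 6.** *Let $t>t^*$ and $c'>0$. There are $J$ and $\nu$ with $\iint c_J(\langle g,g'\rangle)\,d\nu\,d\nu=1$ and*
$$\int c_J(\langle g,g'\rangle)\,\nu(dg')\ge(1-\kappa\varepsilon)AR^{-d/2}\|g\|_t^t\quad\text{for all }g\in\mathcal B_R\text{ with }\|g\|_\infty\ge c'. \tag{11}$$
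*If $c'$ is small enough, the statistic $T$ satisfies (UB).*

### 6.2 Sparse lower bound

Take $\nu$ as in (5) with $\int\|g\|_t^t\,d\nu=1$ and $\mathcal E(\nu)\le(A+\varepsilon)^2$. Symmetrizing $\nu$ under $g\mapsto-g$ changes neither quantity, so we take it symmetric.

Let $B$ be the concentric cube of volume $(1-\varepsilon)R^d$ in $[0,R]^d$. Choose $R$ so large that, for $g\in\operatorname{supp}\nu$ and $z\in B$, the support of $g(\cdot-z)$ is at distance at least $K_0\max_{g\in\operatorname{supp}\nu}\|g\|_\infty^{1/\alpha}$ from the complement of $[0,R]^d$. Let $b_i=Rh_i$.

Put $\theta=\rho^t/Y$, so that $\theta w_i\asymp h_+^{d/2}\to0$. Independently in each block $Q\subset V_i$, draw $(g,z)$ from the sub-probability measure $\theta w_i\,\nu(dg)\,dz$ on $H_c\times B$, and set
$$F_Q(x)=Lh_i^\alpha\,g\Big(\frac{x-x_Q}{h_i}-z\Big).$$
With the remaining probability, set $F_Q=0$.

**Proposition 7.** *For $t>t^*$, this prior yields (LB).*

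## 7 Discussion

### 7.1 Discussion of the results

**Smoothness of $p$ instead of $p-p_0$.** In [2, 3] the alternative requires $p\in H_\Omega(L)$, and the null lies in $H_\Omega(L_0)$ with $L_0<L$. That alternative lies between ours with constants $L-L_0$ and $L+L_0$. So Theorem 1 gives its separation rate for every fixed null with $\|p_0\|_r<\infty$, with no further condition. For many nulls it also gives the exact risk.

**Corollary 2.** *Let $p_0\in H_\Omega(L_0)$ with $L_0<L$. Suppose that $p_0(y)-P_xp_0(y)=o(\|x-y\|^\alpha)$ locally uniformly, as holds when $p_0$ is smooth and $\alpha$ is not an integer. Then Theorem 1 holds unchanged for the alternative $\{p\in H_\Omega(L):\|p-p_0\|_t\ge\rho\}$.*

**Limitations.** The null is fixed, whereas the bounds of [2, 3] allow it to vary with $n$. When $\|p_0\|_r=\infty$, we show that no test has nontrivial power at the classical rate, but we do not find the limiting risk at the slower rate. Our tests use $\alpha,L,t$ and $\rho$. We have no closed form for $A$.

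### 7.2 Examples

**Example 1** (Lipschitz alternatives on the line). For $\alpha=d=1$ we have $t^*=5/2$. Appendix E shows that
$$0.918\le A(1,1,2)\le0.965,\qquad0.918\le A(1,1,1)\le1.92.$$
The radius is proportional to $A^{-2/5}$, so the first pair of bounds determines the $L_2$ radius to about 2%.

**Example 2** (Gaussian null). For $p_0=\mathcal N(0,\tau^2)$ and $\alpha=t=1$, we have $\|p_0\|_{1/2}=2\sqrt{2\pi}\,\tau$. Hence
$$\rho_n^*(\eta)\sim\Big(\frac{4\sqrt{2\pi L}\,\tau\,z_{\eta/2}}{A(1,1,1)\,n}\Big)^{2/5}.$$

**Example 3** (A null with a zero). The density proportional to $x^2e^{-x^2}$ violates the extra condition of [3] at the origin for every $\alpha>2$. Theorem 1(i) covers it for all $\alpha$ and $t$.

**Example 4** (Pareto null). If $p_0(x)=\gamma x^{-1-\gamma}$ on $[1,\infty)$, part (i) applies when $(1+\gamma)r>1$, and part (ii) applies otherwise.

### 7.3 Comparison with prior work

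The exponent $r$ of the dense regime and the bandwidth $h\propto p_0^{2/D}$ come from [2, 3]. Our dense statistic has the same bandwidth and weights, as functions of $p_0$, as the bulk statistic of [3]. Theorem 1 shows that these lose nothing, even in the constant, once the kernel is optimized and the localization test is added.

Minimizing a chi-square divergence over priors, and reading the test off the solution, is the method of Ingster and Suslina [8, 9]. Dense and sparse zones are also familiar from their work, and we do not claim the polynomial rates as new. The new step is to apply the method without coordinates. We optimize over laws of whole functions on large blocks, and Proposition 1 makes the block boundaries negligible.

Proposition 1 also uses earlier ideas. These are histogram tests for arbitrary smoothness [1, 7], a test of the total mass of the tail [15], and the removal of easy alternatives by preliminary tests [9, 12].

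## Appendix A. Technical lemmas

### A.1 Hölder functions

**Lemma 2.** *Let $Q$ be a cube of side $h$, let $f\in H_Q(L)$, and put $S=\sup_Q|f|$.*

*(a) On $Q$ we have $|f(x)-f(y)|\le\kappa(S+Lh^\alpha)(\|x-y\|/h)^{\alpha\wedge1}$. Hence for each $\delta>0$ there is $k=k(\delta,\alpha,d)$ such that, if $S\ge\delta Lh^\alpha$, then $|f|\ge S/2$ on one of the $2^{kd}$ congruent subcubes of $Q$.*

*(b) Given $\chi$ and $\varepsilon$, there is $\delta>0$ such that $S\le\delta Lh^\alpha$ implies $\chi_Qf\in H((1+\varepsilon)L)$.*

*(c) There is $K_0=K_0(\alpha,d)$ with the following property. Let $(g_j)$ be a locally finite family in $H(L)$ with $|g_j|\le Ls_j^\alpha$. Suppose that, for $i\ne j$, the supports of $g_i$ and $g_j$ are at distance at least $K_0(s_i\vee s_j)$. Then $\sum_jg_j\in H(L)$.*

*Proof.* For $x\in Q$, the polynomial $P_xf$ is bounded on $Q$ by $S+L(\sqrt d\,h)^\alpha$. Equivalence of norms on polynomials gives
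$$|\partial^lf(x)|\le\kappa(S+Lh^\alpha)h^{-|l|},\qquad|l|\le m. \tag{12}$$
Part (a) follows by Taylor expansion. The required subcube is one that contains a maximizer of $|f|$.

(b) Scale to $h=L=1$. Apply (12) on subcubes of side $\delta^{1/\alpha}$. All derivatives of $f$ of order at most $m$ are then $O(\delta')$, where $\delta'=\delta^{1-m/\alpha}$. Let $\zeta$ be the distance from $\operatorname{supp}\chi$ to $\partial Q$.

If $\|x-y\|\ge\zeta$, the Taylor remainder of $\chi f$ at $(x,y)$ is at most $C\delta'(1+\|x-y\|)^m\le C\delta'\|x-y\|^\alpha$.

If $\|x-y\|<\zeta$, the remainder vanishes unless $x,y\in Q$. In that case it equals $\chi(y)(f-P_xf)(y)$ plus the remainder of the smooth function $\chi P_xf$. The latter is at most $C\delta'\|x-y\|^{m+1}$. So $\chi f\in H(1+C\delta')$.

(c) The remainder of the sum at $(x,y)$ is that of a single term, unless $x\in\operatorname{supp}g_i$ and $y\in\operatorname{supp}g_j$ with $i\ne j$. In that case, (12) with $h=s_i$ bounds it by
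$$Ls_j^\alpha+\kappa L\sum_{l\le m}s_i^{\alpha-l}\|x-y\|^l\le\kappa LK_0^{m-\alpha}\|x-y\|^\alpha.$$
Take $K_0$ large. ∎

Parts (b) and (c), with $s_j=\delta^{1/\alpha}b$, give the cut-off property of Section 3.3. Part (a) on unit cubes has two further consequences. Since $\|p-p_0\|_1\le2$, all alternatives satisfy $\|f\|_\infty\le C$. Moreover, $\|f\|_\infty\to0$ uniformly over localized $f$.

### A.2 Poisson integrals

Let $\mu$ and $\lambda$ be finite intensity measures, and put $\Delta=\lambda-\mu$. For bounded symmetric $G$ on $\Omega^k$, define
$$I_k^\mu(G)=\sum_{l=0}^k(-1)^{k-l}\binom kl\sum_{x_1,\dots,x_l}\int G(x_1,\dots,x_l,y)\,\mu^{k-l}(dy).$$
The inner sum runs over $l$-tuples of distinct observed points. Expanding $\mu=\lambda-\Delta$ gives
$$I_k^\mu(\phi^{\otimes k})=\sum_{l=0}^k\binom kl\Delta(\phi)^{k-l}\,I_l^\lambda(\phi^{\otimes l}). \tag{13}$$

We use the following standard facts [13, Chapters 12 and 18], valid when the true intensity is $\lambda$.

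- **Orthogonality.** For $k\ge1$, the $I_k^\lambda$ are centred and mutually orthogonal, and $\mathbb E\,I_k^\lambda(G)^2=k!\int G^2d\lambda^k$.
- **Diagram formula.** $\mathbb E\,I_k^\lambda(G)^4$ is a sum over partitions of the $4k$ arguments of $G^{\otimes4}$. Each class must have at least two elements, and at most one from each factor. The arguments in a class are identified and integrated against $\lambda$.
- **Likelihood ratios.** For bounded $\phi\ge-1$, the likelihood ratio of $(1+\phi)\lambda$ to $\lambda$ is $\mathcal L_\phi=\sum_{k\ge0}I_k^\lambda(\phi^{\otimes k})/k!$. Also $\mathbb E\mathcal L_\phi\mathcal L_{\phi'}=e^{\lambda(\phi\phi')}$ and $\mathbb E\mathcal L_\phi^4=e^{\lambda((1+\phi)^4-1-4\phi)}$.

Let $G=\sum_QG_Q$ be a kernel with $G_Q$ supported on $Q\times Q$, where the sets $Q$ are disjoint. Write $v_\lambda(G)=\iint G^2\,d\lambda\,d\lambda$ and
$$e(G)=\max_Qv_\mu(G_Q)+\|G\|_\infty^2+\sup_x\int G(x,y)^2\,\mu(dy).$$

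**Lemma 3.** *Let each $G_Q$ be bounded and positive semidefinite. Put $T=I_2^\mu(G)$ and $M=\iint G\,d\Delta\,d\Delta\ge0$. Let the true intensity be $\lambda$.*

*(a) $\mathbb ET=M$ and $\operatorname{Var}T\le2v_\lambda(G)+4M\max_Qv_\lambda(G_Q)^{1/2}$.*

*(b) If $\lambda\le2\mu$ on the sets $Q$, then $\sum_Q\mathbb E\,I_2^\lambda(G_Q)^4\le\kappa\,v_\mu(G)\,e(G)$.*

*(c) Suppose that $e(G)=o(v_\mu(G))$ and that $d\lambda/d\mu\to1$ uniformly on the sets $Q$. With $\sigma^2=2v_\mu(G)$, we have $\mathbb P(T\le z\sigma)=\Phi(z-M/\sigma)+o(1)$.*

*Proof.* We have $T=M+2I_1^\lambda(G\Delta)+I_2^\lambda(G)$, where $G\Delta(x)=\int G(x,y)\Delta(dy)$.

Write $G(x,y)=(\gamma_x,\gamma_y)$ in a Hilbert space, and let $w=\int\gamma_x\,\Delta(dx)$, so that $|w|^2=M$. The operator $\int\gamma_x\otimes\gamma_x\,\lambda(dx)$ has the same norm as the block diagonal operator $G$ on $L_2(\lambda)$. Therefore
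$$\int(G\Delta)^2d\lambda=\int(\gamma_x,w)^2\lambda(dx)\le M\max_Qv_\lambda(G_Q)^{1/2}.$$
This gives (a).

For (b), the diagrams are the loopless multigraphs with four edges and all degrees at least two. Put $v=v_\lambda(G_Q)$. By Cauchy–Schwarz, a diagram on two, three or four vertices contributes at most $v\|G\|_\infty^2$, $v\sup_x\int G(x,y)^2\lambda(dy)$ or $v^2$, respectively.

For (c), part (b) is Lyapunov's condition for the independent variables $I_2^\lambda(G_Q)$. Their total variance is $(1+o(1))\sigma^2$. The linear term has variance $o(\sigma M)$, so it is $o_P(\sigma+M)$. ∎

## Appendix B. Localization

### B.1 Proof of Proposition 1

In this proof, constants depend only on $\alpha,d,t,L,p_0$. We say that we *may assume* a bound if some test of level $\varepsilon_1/10$ has power at least $1-\varepsilon_1$ whenever the bound fails. The final test rejects when any of these tests does, and there are fewer than ten of them. The number $\Lambda$ is large in terms of $\varepsilon_1$.

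**Step 1: active cubes.** Let $k_0=k(1,\alpha,d)$ be as in Lemma 2(a), and put $a(h)=L(2^{k_0}h)^\alpha$. We use the dyadic cubes $Q\subset\Omega$ with side $h_Q\in[h_{\min},2^{-k_0}]$, where $h_{\min}$ is chosen below. Call $Q$ *active* if $|f|\ge a(h_Q)/2$ throughout $Q$. Then $f$ has constant sign on $Q$. For a family $\mathcal Q$ of cubes, put
$$\Sigma(\mathcal Q)=\sum_{Q\in\mathcal Q\text{ active}}h_Q^{\alpha t+d}.$$

Suppose that $|f(x)|\ge a_0:=a(h_{\min})$. Let $h$ be the largest admissible side with $a(h)\le|f(x)|$. Since $f$ is bounded, $|f(x)|\in J_h:=[a(h),Ca(h)]$. By Lemma 2(a), the dyadic cube of side $2^{k_0}h$ that contains $x$ also contains an active cube of side $h$.

Let $\mathcal Q_0$ be the family of all cubes. Let $\mathcal Q_1$ consist of those with $Q\cap E=\emptyset$ or $J_{h_Q}\not\subset W$. When $J_h\subset W$, the side $h$ tends to zero, so a dyadic cube of side $2^{k_0}h$ lies either inside $E$ or outside it. Hence, for large $n$,
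$$\int_{|f|\ge a_0}|f|^t\lesssim\Sigma(\mathcal Q_0),\qquad\int_{|f|\ge a_0}|f|^t\,\mathbf 1\{x\notin E\text{ or }|f|\notin W\}\lesssim\Sigma(\mathcal Q_1).$$
It remains to show that we may assume
$$\Sigma(\mathcal Q_0)\lesssim\Lambda\bar\rho_n^{\,t},\qquad\Sigma(\mathcal Q_1)\lesssim\Lambda\big(\varepsilon_0^{1/2}+\Gamma^{-c}+o(1)\big)\bar\rho_n^{\,t},\qquad\int_{|f|<a_0}|f|^t=o(\bar\rho_n^{\,t}). \tag{14}$$
Taking $\varepsilon_0$ small and $\Gamma$ large then proves the proposition.

**Step 2: a quadratic test over many scales, for $t\le t^*$.** Take a family $\mathcal Q$ and sets $S_Q\subset Q$. Put
$$\omega_Q=n^{-2}h_Q^{2\alpha-D},\qquad G=\sum_{Q\in\mathcal Q}\omega_Q\mathbf 1_{S_Q\times S_Q}.$$
Since $D-2\alpha\ge d/2$, the weights grow geometrically along nested cubes. Thus $G^2\lesssim\sum_Q\omega_Q^2\mathbf 1_{S_Q\times S_Q}$. Define
$$b=n^{-2}h_{\min}^{2\alpha-D}+\frac1n\Big(\sum_{Q\in\mathcal Q}h_Q^{2\alpha(t-t^*)}\int_{S_Q}p_0^2\Big)^{1/2}.$$

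Take $\mu=np_0$ and $\lambda=np$. The mean of $I_2^\mu(G)$ is $M=\sum_Q\omega_Q\Delta(S_Q)^2$. By Cauchy–Schwarz,
$$v_\lambda(G)\lesssim\sum_Q\omega_Q^2\big(\mu(S_Q)^2+\Delta(S_Q)^2\big)\le b^2+bM.$$
Apply Lemma 3(a) with the single block $\Omega$. The variance is $\lesssim b^2$ under the null, and $\lesssim M^2(b/M)^{1/2}$ when $M\ge b$. By Chebyshev's inequality for the test $\{I_2^\mu(G)>\Lambda b\}$, we may assume $M\le2\Lambda b$.

If $Q$ is active and $|S_Q|\ge|Q|/2$, then $|\Delta(S_Q)|\gtrsim nh_Q^{\alpha+d}$, so $\omega_Q\Delta(S_Q)^2\gtrsim h_Q^{\alpha t+d}$. Counting the other cubes by their volume gives
$$\Sigma(\mathcal Q)\lesssim\Lambda b+\sum_{Q\in\mathcal Q}h_Q^{\alpha t}\,|Q\setminus S_Q|. \tag{15}$$

**Step 3: tests at one scale, for $t\ge t^*$.** Here we take $h_{\min}\asymp n^{-2/d}$. Let $\mathcal Q^h$ be the cubes of side $h$ in $\mathcal Q$, and let $k$ be even. Put
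$$T=\sum_{Q\in\mathcal Q^h}I_k^\mu(\mathbf 1_Q^{\otimes k}),\qquad b=1+\Big(\sum_{Q\in\mathcal Q^h}\mu(Q)^k\Big)^{1/2}.$$
By (13), $\mathbb ET=M=\sum_Q\Delta(Q)^k$. By (13) and Hölder's inequality,
$$\operatorname{Var}T\lesssim\sum_{l=1}^k\sum_Q\big(\mu(Q)^l+|\Delta(Q)|^l\big)\Delta(Q)^{2(k-l)}\le\sum_{l=1}^k\big(b^{2l/k}M^{2-2l/k}+M^{2-l/k}\big).$$
So the test $\{T>\Lambda'b\}$ has both errors $\lesssim\Lambda'^{-1/k}$ when $M\ge2\Lambda'b$.

Jensen's inequality gives $b\le\theta_h(nh^d)^{k/2}h^{-d/2}$, where
$$\theta_h=\Big(\int_{\bigcup\mathcal Q^h}p_0^k\Big)^{1/2}+h^{d/2}(nh^d)^{-k/2}.$$
Each active cube contributes $\gtrsim(nh^{\alpha+d})^k$ to $M$. Therefore $M\le2\Lambda'b$ implies
$$\Sigma(\mathcal Q^h)\lesssim\Lambda'\theta_h\,h_+^{\alpha t+d/2}\,(h/h_+)^{\alpha t+d/2-k(2\alpha+d)/2}.$$

For $h>h_+$, fix $k$ so that the last exponent is negative. For $h\le h_+$ and $t>t^*$, take $k=2$, which makes the exponent $\alpha(t-t^*)>0$. In both cases $\theta_h\lesssim1$.

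Write $h=2^jh_+$ and take $\Lambda'=\Lambda2^{c|j|}$ with $c$ small. The errors are then summable over the scales. So we may assume, simultaneously for all these $h$,
$$\Sigma(\mathcal Q^h)\lesssim\Lambda\,\theta_h\,2^{-c|j|}\,h_+^{\alpha t+d/2}. \tag{16}$$

The last bound in (14) needs no test when $t\ge t^*$. Indeed, $\int_{|f|<a_0}|f|^t\le2a_0^{t-1}\asymp n^{-2\alpha(t-1)/d}$, and
$$\frac{2\alpha(t-1)}d>\frac{\alpha t+d/2}{2\alpha+d}.$$
This inequality holds at $t^*$, and its left side has the larger slope in $t$.

**Step 4: the sparse regime.** Sum (16) over $h$. A cube of $\mathcal Q_1$ that meets $E$ has $2^{|j|}\gtrsim\Gamma^{1/\alpha}$. At the remaining scales, $\theta_h\lesssim\varepsilon_0^{1/2}+o(1)$. This gives (14).

**Step 5: the critical regime.** By (16), the cubes with $h_Q>h_+$ contribute $\lesssim\Lambda/n$. For the other cubes, use (15) with $S_Q=Q$. There are $O(\log n)$ scales, and the cubes of $\mathcal Q_1$ that meet $E$ occupy $O(\log\log n)$ of them. So
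$$nb\lesssim\sqrt{\log n}\ \text{ for }\mathcal Q_0,\qquad nb\lesssim1+(\varepsilon_0\log n+\log\log n)^{1/2}\ \text{ for }\mathcal Q_1.$$
This gives (14).

**Step 6: the dense regime.** Put $h(x)=h_-\,p_0(x)^{2/D}$ and $S_Q=\{x\in Q:h(x)\le h_Q\}$. Choose $h_{\min}$ so that $n^{-2}h_{\min}^{2\alpha-D}\asymp\varepsilon_0\bar\rho_n^{\,t}$. Summing geometric series over dyadic $h$ gives
$$\sum_{h<h(x)}h^{\alpha t}\lesssim\bar\rho_n^{\,t}\,p_0(x)^r,\qquad\frac{p_0(x)^2}{n^2}\sum_{h\ge h(x)}h^{2\alpha(t-t^*)}\lesssim\bar\rho_n^{\,2t}\,p_0(x)^r.$$
Integrating in $x$ and using (15) proves the first bound in (14).

A cube of $\mathcal Q_1$ that meets $E$ has $h_Q\gtrsim\Gamma^{1/\alpha}h_-$. For large $\Gamma$ this exceeds $\sup_xh(x)$, so $S_Q=Q$. These cubes contribute $\lesssim\Gamma^{t-t^*}\bar\rho_n^{\,t}$ to $b$. For the other cubes of $\mathcal Q_1$ we integrate only over $\Omega\setminus E$. This proves the second bound.

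For the third, let $X=\{p_0\le a_0\}$, and reject when $X$ contains more than $\Lambda(1+\mu(X))$ points. By the Markov and Chebyshev inequalities, we may assume $\lambda(X)\le2\Lambda(1+\mu(X))$. Then
$$\int_{|f|<a_0}|f|^t\le a_0^t\,|\Omega\setminus X|+a_0^{t-1}\int_X(p+p_0)\lesssim\Lambda a_0^{t-1}\Big(\int p_0\wedge a_0+\frac1n\Big).$$
As $a_0\to0$, we have $\int p_0\wedge a_0=o(a_0^{1-r})$. This is trivial for $r>1$. For $r\le1$ it follows by dominated convergence, since $a_0^{r-1}(p_0\wedge a_0)\le p_0^r\wedge a_0^r$.

For fixed $\varepsilon_0$, the quantity $h_{\min}^{D-2\alpha}$ is of order $h_-^D$. Since $t-r=t(D-2\alpha)/D$, it follows that $a_0^{t-r}=O(\bar\rho_n^{\,t})$. Finally, $1/n=o(\bar\rho_n^{\,t})$. This proves the third bound. ∎

### B.2 Proof of Lemma 1

Let $X=\{x\in E:|f(x)|\in W\}$. By (7), $\int_X|f|^t\ge\rho^t-\varepsilon_1\bar\rho_n^{\,t}$.

For large $n$, each $x\in E$ lies in a block $Q$, and $\chi_Q(x)=1$ with probability at least $1-\varepsilon^2$. By Markov's inequality, with probability at least $1-\varepsilon$ such points carry at least a fraction $1-\varepsilon$ of $\int_X|f|^t$.

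A block containing such a point of $X$ is good unless $\sup_Q|f|>\delta Lb_i^\alpha$. In that case Lemma 2(a) gives
$$\int_Q|f|^t\le C(\delta)\int_Q|f|^t\,\mathbf 1\{|f|>\max W\}.$$
So these blocks carry at most $C(\delta)\varepsilon_1\bar\rho_n^{\,t}$ in total. It suffices to take $(1+C(\delta))\varepsilon_1\le\varepsilon c_0^t$. ∎

## Appendix C. Upper bounds

### C.1 Duality and block moments

Let $\Psi(g)=\big(g^{\otimes2j}/\sqrt{(2j)!}\big)_{j\le J}$. This is a bounded map from $\mathcal B_R$ to a Hilbert space, and $(\Psi(g),\Psi(g'))=c_J(\langle g,g'\rangle)\ge0$.

**Lemma 4.** *Let $\gamma$ be a real function on $\mathcal B_R$. Suppose that $|\int\Psi\,d\pi|\ge\int\gamma\,d\pi$ for every finitely supported probability $\pi$. Then for each $\varepsilon'>0$ there is a finitely supported $\nu\ge0$ with $|\int\Psi\,d\nu|=1$ and $(\int\Psi\,d\nu,\Psi(g))\ge\gamma(g)-\varepsilon'$ on $\mathcal B_R$.*

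*Proof.* Let $\mathcal C$ be the intersection of the unit ball with the closed convex cone generated by $\Psi(\mathcal B_R)$. It is convex and weakly compact, and $\max_{y\in\mathcal C}(y,\int\Psi\,d\pi)=|\int\Psi\,d\pi|$.

The function $(y,\pi)\mapsto(y,\int\Psi\,d\pi)-\int\gamma\,d\pi$ is affine in each variable and weakly continuous in $y$. The minimax theorem gives $y\in\mathcal C$ with $(y,\Psi(g))\ge\gamma(g)$ for all $g$. All these inner products are nonnegative, so we can replace $y$ by a unit vector of $\mathcal C$. Approximate it in norm by a unit vector of the form $\int\Psi\,d\nu$. ∎

For a block $Q\subset V_i$, put
$$s_i=\frac{nL^2h_i^{2\alpha+d}}{u_i},\qquad g_Q=\frac{(\chi_Qf)(x_Q+h_i\,\cdot)}{Lh_i^\alpha}.$$
If $Q$ is good, then $g_Q\in\mathcal B_R$. By (13), the statistic (9) satisfies, for every $f$,
$$m_Q:=\mathbb ET_Q=\int c_J(s_i\langle g_Q,g\rangle)\,\nu(dg)\ge0. \tag{17}$$
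Its null variance is
$$\iint c_J(s_i\langle\chi_Rg,\chi_Rg'\rangle)\,d\nu\,d\nu\le\iint c_J(s_i\langle g,g'\rangle)\,d\nu\,d\nu. \tag{18}$$
The inequality holds because multiplication by $\chi_R^{\otimes k}$ decreases the $L_2$ norm of $\int g^{\otimes k}d\nu$. The two sides are of the same order, because $\chi_Rg\ne0$ for every nonzero $g\in\mathcal B_R$.

For localized $f$ we have $\|f\|_\infty\to0$. So $d\lambda/d\mu\to1$ uniformly on the blocks.

### C.2 Proof of Proposition 2

Let $\pi$ be a finitely supported probability on $\mathcal B_R$. Put $K_\pi=\int g\otimes g\,d\pi$ and $y=R^{-d}\int\|g\|_t^t\,d\pi$. Take iid $g_k\sim\pi$, iid random signs $\epsilon_k$, and $\zeta$ uniform on $[0,R]^d$, all independent. The field
$$Z=(1+\varepsilon)^{-1}\sum_{k\in\mathbb Z^d}\epsilon_k\,g_k(\cdot-Rk-\zeta)$$
is bounded and stationary, and its paths lie in $H(1)$ by the cut-off property. Moreover,
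$$\mathbb E|Z(0)|^t=(1+\varepsilon)^{-t}y,\qquad K_Z(z)=(1+\varepsilon)^{-2}R^{-d}\int K_\pi(x,x+z)\,dx.$$
By Cauchy–Schwarz, $\int K_Z^2\le(1+\varepsilon)^{-4}R^{-d}\|K_\pi\|_2^2$. Definition (3) and the convexity of $y\mapsto y^q$ now give
$$\Big|\int\Psi\,d\pi\Big|=\frac{\|K_\pi\|_2}{\sqrt2}\ge A_\varepsilon R^{d/2}y^q\ge A_\varepsilon R^{d/2}(qy-q+1).$$
Lemma 4 yields (10).

Let $\Theta=n\rho^{t^*}L^{-d/(2\alpha)}\mathcal I^{-1/r}$. Since $h_i\propto u_i^{2/D}$ and $2(4\alpha+d)/D-2=r$, the choice of $h_i$ gives
$$s_i^2=\Theta^2\rho^{-t}(Lh_i^\alpha)^th_i^d,\qquad\text{hence}\qquad\sum_Qs_i^2\le\Theta^2R^{-d}. \tag{19}$$
By (18), $\sigma\le\Theta R^{-d/2}$ and $\sigma\asymp1$. By (19) and (8),
$$\sum_{Q\text{ good}}s_i^2\|g_Q\|_t^t\ge(1-2\varepsilon)\Theta^2.$$
Apply (10) on the good blocks, and $m_Q\ge0$ on the others. This gives
$$\mathbb ET\ge A_\varepsilon R^{-d/2}\Theta^2\big(q(1-2\varepsilon)-q+1-\varepsilon\big).$$
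Therefore $\mathbb ET/\sigma\ge(1-\kappa\varepsilon)U$.

Finally, $T=I_2^\mu(G)$ for a positive semidefinite block diagonal kernel $G$. Since $s_i\asymp h_-^{d/2}$, we have $e(G)\lesssim h_-^d+h_-^{4\alpha}+h_-^{2\alpha+d/2}\to0$. Lemma 3(c) gives (UB). ∎

### C.3 Proof of Proposition 4

The Riesz kernel is positive definite, so each $G_Q$ is positive semidefinite. We have $k_n(z)\asymp(\|z\|+h_-)^{-d/2}$, and $k_n(z)\|z\|^{d/2}\to1$ as $\|z\|/h_-\to\infty$. Hence
$$n^2\log n\lesssim\sigma^2\le(2+o(1))\,n^2\,\mathcal I\,S_d\,\ell_n.$$
Also $e(G)\lesssim h_+^dn^2\log n+h_-^{-d}+n\log n=o(\sigma^2)$. So Lemma 3(c) applies, and it remains to bound the mean.

Let $A_0$ be the infimum in (4), let $L'=(1+\varepsilon)L$, and put $g=\sum_{Q\text{ good}}\chi_Qf\in H(L')$. For good $Q$ and large $n$, the function $\varphi_n*(\chi_Qf)$ lies in $H(L')$ and is supported in $Q$. Therefore
$$\mathbb ET=n^2\sum_Q\mathcal R\big(\varphi_n*(\chi_Qf)\big)\ge n^2A_0\,L'^{\,2-t}\,\|\varphi_n*g\|_t^t.$$

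To remove the smoothing, tile $\mathbb R^d$ by cubes $P$ of side $Kh_-$, with $K\ge1$. Let $P^*$ be the concentric cube of three times the side. Lemma 2(a) gives
$$\sup_P|g-\varphi_n*g|\lesssim K^{-(\alpha\wedge1)}\Big(\sup_{P^*}|g|+(Kh_-)^\alpha\Big),\qquad\sup_{P^*}|g|^t\lesssim\frac1{|P|}\int_{P^*}|g|^t+(Kh_-)^{\alpha t}.$$
Sum over the cubes $P$ for which $P^*$ meets the bounded set $\bigcup V_i$. For a large fixed $K$, this gives
$$\|g-\varphi_n*g\|_t\le\varepsilon\|g\|_t+O(h_-^\alpha).$$
Here $h_-^\alpha=n^{-1/t}=o(\rho)$. Using (8), we obtain for large $n$
$$\frac{\mathbb ET}\sigma\ge(1-\kappa\varepsilon)\frac{nA_0L^{2-t}\rho^t}{\sqrt{2\mathcal IS_d\ell_n}}\ge(1-\kappa\varepsilon)U.\qquad∎$$

### C.4 Proof of Proposition 6

Inner products on $\mathcal B_R$ are bounded. Choose $J$ so that $\cosh x-1\le(1+\varepsilon)c_J(x)$ on their range.

Let $\pi$ be a finitely supported probability on $\mathcal B_R$, and put $G_k=\int g^{\otimes k}d\pi$. Fubini's theorem and Cauchy–Schwarz give
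$$\iiint\langle g,g'(\cdot-z)\rangle^k\,dz\,d\pi\,d\pi=\int\Big(\int G_k(x,x+y_2,\dots,x+y_k)\,dx\Big)^2dy\le R^d\|G_k\|_2^2.$$
Dividing by $k!$ and summing over even $k\ge2$ yields $\mathcal E(\pi)\le(1+\varepsilon)R^d|\int\Psi\,d\pi|^2$.

The nonzero functions $g/(1+\varepsilon)$ belong to $H_c$, and this rescaling decreases $\mathcal E$. So (5) gives
$$\Big|\int\Psi\,d\pi\Big|\ge(1+\varepsilon)^{-t-1}AR^{-d/2}\int\|g\|_t^t\,d\pi.$$
The set $\mathcal B_R$ is equicontinuous, so $\|g\|_t$ is bounded below when $\|g\|_\infty\ge c'$. Lemma 4 with a small $\varepsilon'$ therefore yields (11).

Take $c'\le\min_ih_+^\alpha/(\Gamma Lh_i^\alpha)$, a bound which does not depend on $n$. Then (11) applies to every good block. By (17), (8) and (18), with $s_i=1$,
$$\mathbb ET\ge(1-\kappa\varepsilon)AR^{-d/2}\rho^t,\qquad\sigma^2\le R^{-d}Y.$$
Hence $\mathbb ET/\sigma\ge(1-\kappa\varepsilon)U$.

It remains to prove the normal approximation. By (13), $T_Q=m_Q+T_Q^\lambda+D_Q$. Here $T_Q^\lambda$ is (9) with $I^\lambda$ in place of $I^\mu$, and $D_Q$ collects the terms with $0<l<k$.

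The $T_Q^\lambda$ are independent and centred. Their variances are $1+o(1)$ times the null variances, which are of order one. Their fourth moments are bounded by the diagram formula, because $\|\phi_{Q,g}\|_\infty$ and $\lambda(\phi_{Q,g}^2)$ are bounded. The weights $w_i$ are comparable, and the number $N_n$ of blocks tends to infinity. So $\sigma^{-1}\sum w_iT_Q^\lambda\to\mathcal N(0,1)$.

Put $x_Q^*=\max_{g\in\operatorname{supp}\nu}|\langle g_Q,g\rangle|$. By (17), $m_Q\gtrsim(x_Q^*)^2+(x_Q^*)^{2J}$. Hence
$$\operatorname{Var}D_Q\lesssim(x_Q^*)^2+(x_Q^*)^{4J-2}\lesssim m_Q+m_Q^{2-1/J}.$$
With $M=\sum m_Q$, we get $\sum\operatorname{Var}D_Q\lesssim M+M^{2-1/J}=o(N_n+M^2)$. Therefore $\sum w_iD_Q=o_P(\sigma+\mathbb ET)$, and (UB) follows. ∎

## Appendix D. Lower bounds

### D.1 A common bound

Let $F=\sum_QF_Q$, where the $F_Q$ are independent, symmetric and supported in the blocks. Let $\mu$ have density $nu_i$ on $V_i$. For $Q\subset V_i$, put $\xi_Q=\mathbb E_F\,\mathcal L_{F_Q/u_i}-1$. If $F'$ is an independent copy of $F$, then
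$$\mathbb E_\mu\xi_Q^2=\mathbb E\cosh\big(n\langle F_Q,F_Q'\rangle/u_i\big)-1. \tag{20}$$
We also write $K_Q=\mathbb E\,F_Q\otimes F_Q$ and $G=\sum_QG_Q$, where $G_Q=K_Q/u_i^2$.

**Lemma 5.** *Suppose that, surely, each $F\mathbf 1_{V_i}$ lies in $H(L)$ and $\|F\|_\infty\le o(1)$. Suppose also that $\mathbb P(\|F\|_t\ge\rho')\to1$. Then $\liminf\beta_n(\eta,\rho')\ge\Phi(z_\eta-U')$ under either of the following conditions.*

*(a) $\limsup\sum\mathbb E_\mu\xi_Q^2\le U'^2$, and $\sum\mathbb E_\mu\xi_Q^2\mathbf 1\{|\xi_Q|>\tau\}\to0$ for every $\tau>0$.*

*(b) $\limsup\frac12v_\mu(G)\le U'^2$, $e(G)\to0$, and surely $\max_Qn\|F_Q\|_2^2\le o(1)$.*

*Proof.* We first show that (b) implies (a). By symmetry, $\xi_Q$ is $\frac12I_2^\mu(G_Q)$ plus an orthogonal remainder. Under (b), formula (20) shows that the remainder has second moment $o(v_\mu(G_Q))$, uniformly in $Q$. Lemma 3(b) then gives (a).

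Assume (a), and pass to a subsequence along which $\sum\mathbb E_\mu\xi_Q^2\to u^2\le U'^2$. Lindeberg's condition gives $\sum\xi_Q\to\mathcal N(0,u^2)$ in law. It also gives $\sum\xi_Q^2\to u^2$ and $\max|\xi_Q|\to0$ in probability. Hence
$$\log\prod_Q(1+\xi_Q)\to\mathcal N(-u^2/2,u^2).$$
Consider testing $\mu$ against the mixture of the intensities $\mu+nF$ at level $\eta$. By the Neyman–Pearson lemma and Le Cam's third lemma, the smallest type II error tends to $\Phi(z_\eta-u)$. Adding an independent Poisson process of intensity $np_0-\mu$ cannot help. So the same lower bound holds for $np_0$ against the mixture of the intensities $n(p_0+F)$.

It remains to correct the total mass. By Cauchy–Schwarz and (20),
$$n\,\mathbb E\Big(\int F\Big)^2\le n\sum_Q|Q|\,\|K_Q\|_2\lesssim\sum_Q|Q|\,(\mathbb E_\mu\xi_Q^2)^{1/2}\lesssim\Big(\sum_Q|Q|^2\Big)^{1/2}\to0.$$
Take a closed cube $V_0$, disjoint from the shrunken cells, on which $p_0$ is bounded below. Let $g_0$ be a smooth density supported in $V_0$, and put $\tilde F=F-g_0\int F$.

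On an event of probability tending to one, $|\int F|\le o(n^{-1/2})$ and $\|F\|_t\ge\rho'$. On this event, $\tilde F\in H(L)$ by Lemma 2(c), and $p_0+\tilde F$ is a density in $H_1(\rho')$. Replacing $F$ by $\tilde F$ changes the law of the data by $o(1)$ in total variation, because $n(\int F)^2\int g_0^2/p_0\to0$. Conditioning the prior on this event completes the proof. ∎

### D.2 Proof of Proposition 3

The cut-off property gives $F\mathbf 1_{V_i}\in H(L)$, and $\|F\|_\infty\lesssim h_-^\alpha$. We have $\sum_i|V_i|(Lh_i^\alpha)^t=\rho^t$. So, by the law of large numbers, $\|F\|_t\ge(1-\kappa\varepsilon)\rho$ with probability tending to one.

By stationarity, $v_\mu(G_Q)\le s_i^2R^d\int K_Z^2$. Then (19) gives
$$\tfrac12v_\mu(G)\le(A+\varepsilon)^2\Theta^2=U'^2.$$
Also $n\|F_Q\|_2^2\lesssim s_i\to0$, and $e(G)\to0$ as in C.2. Apply Lemma 5(b). ∎

### D.3 Proof of Proposition 5

The remaining bumps in a block satisfy the separation condition of Lemma 2(c). For large $n$, so do bumps in different blocks, since $s_+=o(b_i)$. Hence $F\mathbf 1_{V_i}\in H(L)$ and $\|F\|_\infty\le Ls_+^\alpha$. In particular, $n\|F_Q\|_2^2\lesssim nb_i^{2\alpha+d}\to0$.

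**Separation.** Note that $\theta\asymp1/(n\sqrt{\log n})$. Before deletion, the sum of the $t$-th powers of the norms of the bumps has mean $(1-\varepsilon+o(1))\rho^t$. Its variance is $\lesssim\theta s_+^{\alpha t+d}\le\theta h_+^{d/2}/n=o(\rho^{2t})$.

By the Mecke formula, a given triple is deleted with probability at most
$$C\theta\int_{h_-}^\infty s^{-\alpha t}\,\frac{ds}s\lesssim\theta n\to0.$$
So the deleted part of the sum has mean $o(\rho^t)$. Hence $\|F\|_t\ge(1-\kappa\varepsilon)\rho$ with probability tending to one.

**Covariance.** The signs are independent, so $K_Q$ is the expected sum of the tensor squares of the remaining bumps. Restoring the deleted bumps, and letting $z$ range over $\mathbb R^d$, adds a positive semidefinite kernel. Thus $0\preceq K_Q\preceq k_i(x-y)$ as operators on $L_2(Q)$, where
$$k_i(y)=\theta u_i^2L^2\int_{h_-}^{s_+}s^{-d/2}\,\bar C\big(\|y\|/s\big)\,\frac{ds}s.$$
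Here $\bar C(v)$ is the average of $\int g(x)g(x+y)\,dx$ over the sphere $\|y\|=v$. This order between operators implies the same order between their Hilbert–Schmidt norms. So $\|K_Q\|_2^2\le|Q|\int k_i^2$.

In polar coordinates, $\int_0^\infty v^{d/2}\bar C(v)\,dv/v=\mathcal R(g)/S_d$. It follows that
$$k_i(y)\sim\theta u_i^2L^2\,\mathcal R(g)\,S_d^{-1}\,\|y\|^{-d/2}\qquad\text{when }h_-\ll\|y\|\ll s_+.$$
Everywhere, $|k_i(y)|\lesssim\theta(\|y\|+h_-)^{-d/2}\mathbf 1\{\|y\|\le2s_+\}$. Hence $\int k_i^2\sim(\theta u_i^2L^2\mathcal R(g))^2\ell_n/S_d$, and
$$\frac12v_\mu(G)\le\sum_i\frac{n^2|V_i|}{2u_i^2}\int k_i^2\sim\frac{n^2\rho^{2t}L^{4-2t}}{2S_d\,\mathcal I\,\ell_n}\Big(\frac{\mathcal R(g)}{\|g\|_t^t}\Big)^2\le U'^2.$$

The same computation with $|g|$ in place of $g$ gives $|K_Q(x,y)|\lesssim\theta(\|x-y\|+h_-)^{-d/2}$. Therefore
$$e(G)\lesssim\max_Q|Q|+\theta^2h_-^{-d}+n\theta^2\log n\to0.$$
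Apply Lemma 5(b). ∎

### D.4 Proof of Proposition 7

Lemma 2(c) gives $F\mathbf 1_{V_i}\in H(L)$, and $\|F\|_\infty\lesssim h_+^\alpha$. We have
$$\mathbb E\|F\|_t^t=(1-\varepsilon+o(1))\,\theta Y=(1-\varepsilon+o(1))\rho^t.$$
The variance of $\|F\|_t^t$ is $\lesssim\rho^t\max_iw_i=o(\rho^{2t})$.

By (20) and $s_i=1$, we have $\mathbb E_\mu\xi_Q^2\le\theta^2w_i^2R^d\,\mathcal E(\nu)$. Summing over the blocks gives
$$\sum_Q\mathbb E_\mu\xi_Q^2\le\theta^2Y\mathcal E(\nu)\le(A+\varepsilon)^2\rho^{2t}/Y=U'^2.$$
The likelihood ratio of a single bump has a bounded fourth moment. Hence
$$\sum_Q\mathbb E_\mu\xi_Q^4\lesssim\sum_Q(\theta w_i)^4\lesssim h_+^d\to0.$$
Apply Lemma 5(a). ∎

## Appendix E. Proofs of the main results and of Example 1

### E.1 Proof of Theorem 1 and Corollary 1

We begin in the Poisson model.

**Finiteness of $A$.** This is clear in (4) and (5). In (3), it follows from the field constructed in C.2.

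**Lower bound.** In (LB), replace $c_0$ by $c_0/(1-\kappa\varepsilon)$. Then let $\varepsilon\to0$ and $\mathcal I\to\int p_0^r$. This gives $\liminf\beta_n(\eta,\rho)\ge\Phi(z_\eta-U)$, with $U=0$ if $\|p_0\|_r=\infty$. Since $\beta_n\le1-\eta$ always, part (ii) follows.

**Positivity of $A$.** Suppose that $A=0$, and take the uniform null. The lower bound would give $\beta_n(1/4,c_0\bar\rho_n)\to3/4$ for every $c_0$. But Proposition 1 with $\varepsilon_1=1/4$ gives $\beta_n(1/4,c_0\bar\rho_n)\le1/4$ for $c_0>C_0$ and large $n$. So $A>0$.

**Upper bound.** Reject if the test of Proposition 1 rejects, or if $T>z_{\eta-2\varepsilon}\,\sigma$. For large $n$, the level is at most $\eta$. By Proposition 1, Lemma 1 and (UB), the type II error over $H_1(\rho)$ is at most
$$\varepsilon+\Phi\big(z_{\eta-2\varepsilon}-(1-\kappa\varepsilon)U\big)+o(1).$$
Let $\varepsilon\to0$. This proves convergence for each $c_0$. The function $\beta_n$ is monotone in $c_0$, and its limit decreases continuously from $1-\eta$ to $0$. So the convergence is uniform.

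**Return to iid data.** With probability tending to one, a Poisson sample of mean size $(1-\varepsilon)n$ has at most $n$ points, and one of mean size $(1+\varepsilon)n$ has at least $n$. Therefore
$$\beta^{\mathrm{Poi}}_{(1+\varepsilon)n}(\eta,\rho)-o(1)\le\beta_n^{\mathrm{iid}}(\eta,\rho)\le\beta^{\mathrm{Poi}}_{(1-\varepsilon)n}(\eta,\rho)+o(1),$$
uniformly in $\rho$. Since $U_{(1\pm\varepsilon)n}/U_n=1+O(\varepsilon)$, Theorem 1 follows.

By monotonicity in $\eta$, the convergence in (i) is also uniform in $\eta$. Corollary 1 then follows from $\inf_\eta\{\eta+\Phi(z_\eta-U)\}=2\Phi(-U/2)$. ∎

### E.2 Proof of Corollary 2

For the upper bound, apply Proposition 1 with Hölder constant $2L$. The rest of the argument uses the exact Hölder constant only inside blocks. There, $p-p_0\in H_Q(L+\varepsilon)$ for large $n$.

For the lower bound, build $\tilde F$ with constant $L-\varepsilon$. Choose $\zeta>0$ such that the remainder of $p_0$ is at most $\varepsilon\|x-y\|^\alpha$ whenever $\|x-y\|\le\zeta$ and one of the two points lies in $\bigcup_{i\ge0}V_i$. The remainder of $p_0+\tilde F$ is then at most $L\|x-y\|^\alpha$ whenever $\|x-y\|\le\zeta$.

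By (12), the derivatives of $\tilde F$ of order at most $m$ tend to zero uniformly. So for $\|x-y\|>\zeta$, the remainder of $p_0+\tilde F$ is at most $(L_0+o(1))\|x-y\|^\alpha$. Hence $p_0+\tilde F\in H_\Omega(L)$ for large $n$. Let $\varepsilon\to0$ in both bounds. ∎

### E.3 Proof of Example 1

Let $\alpha=d=1$ and $t\le2$, and normalize $\mathbb E|Z(0)|^t=1$.

**Lower bound on $A$.** If $K_Z\in L_2$, then $K_Z(z)=\int_0^\infty g(\omega)\cos(\omega z)\,d\omega$ for some $g\ge0$, and $\frac12\int K_Z^2=\frac\pi2\int g^2$. We have $\int g=\mathbb EZ(0)^2\ge1$. The Lipschitz condition gives $\int\omega^2g\le1$. Hence $\int(5-\omega^2)_+\,g\ge4$. By Cauchy–Schwarz, $\int g^2\ge6/(5\sqrt5)$. So
$$A^2\ge\frac{3\pi}{5\sqrt5}>0.918^2.$$
This lower bound is Ermakov's constant for the Sobolev ellipsoid.

**Upper bounds on $A$.** Let $Z$ be a triangle wave with slopes $\pm1$ and uniform phase. Given its frequency $\omega$, we have $\mathbb E|Z(0)|=\pi/(4\omega)$ and $\mathbb EZ(0)^2=\pi^2/(12\omega^2)$.

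Draw $\omega$ with density $12\omega^2g(\omega)/\pi^2$. Then $K_Z$ is a convex combination of the functions $\int g(\omega)\cos(k\omega z)\,d\omega$ for $k\ge1$. So $\frac12\int K_Z^2\le\frac\pi2\int g^2$. To obtain bounded fields, set $Z=0$ when $\omega<\varepsilon$ and let $\varepsilon\to0$.

- For $t=2$, take $g(\omega)=\frac3{2\omega_0}(1-\omega^2/\omega_0^2)_+$ with $\omega_0=\pi\sqrt{5/12}$. Then $\mathbb EZ(0)^2=1$, and $A^2\le\frac35\sqrt{12/5}<0.965^2$.
- For $t=1$, take $g(\omega)=4\pi\omega_0^{-4}\,\omega(\omega_0-\omega)_+$ with $\omega_0=5\pi/12$. Then $\mathbb E|Z(0)|=1$, and $A^2\le(48/25)^2=1.92^2$. ∎
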